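\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{dfn}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\diag}{\operatorname{diag}}

\title{The optimal spectral lower bound for the quantum chromatic number of a graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wocjan and Elphick showed that several spectral lower bounds for the chromatic number $\chi(G)$ also hold for the quantum chromatic number $\chi_q(G)$. We prove that this is true of every bound that depends on the eigenvalues and the diagonal of a weighted matrix of the graph. Indeed, if $\chi_q(G)\le c$, then any such matrix has the same eigenvalues and diagonal as a matrix of a classically $c$-colorable graph on the same number of vertices. The proof rests on a converse to the fact that every pinching is a twirling. We also determine the best possible bound in terms of the eigenvalues of a weighted adjacency matrix, extend the results to commuting-operator colorings, and show that the weights cannot be dispensed with. Kneser graphs serve as examples.
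\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is a graph with $n$ vertices and $m$ edges, $\chi(G)$ is its chromatic number, and $[n]=\{1,\ldots,n\}$. A \emph{$G$-matrix} is a Hermitian matrix $M$ indexed by $V$ such that $M_{vw}=0$ whenever $v$ and $w$ are distinct and not adjacent. A $G$-matrix with zero diagonal is a \emph{weighted adjacency matrix}. We list the eigenvalues of the matrix under discussion as $\mu_1\ge\cdots\ge\mu_n$. The Tur\'an graph $T_{n,c}$ has vertex set $[n]$, with $i$ adjacent to $j$ when $i\not\equiv j\pmod c$. It is $c$-colorable.

The quantum chromatic number was studied by Cameron \emph{et al.}\ \cite{cameron} through a nonlocal game. We work with its description by projectors \cite{oddities}.

\begin{dfn}\label{dfn:coloring}
A \emph{quantum $c$-coloring} of $G$ in dimension $d\ge1$ consists of orthogonal projectors $P_{v,k}\in\C^{d\times d}$, for $v\in V$ and $k\in[c]$, with
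\begin{equation}\label{eq:coloring}
\sum_{k\in[c]}P_{v,k}=I_d\quad(v\in V),\qquad P_{v,k}P_{w,k}=0\quad(vw\in E,\ k\in[c]).
\end{equation}
The least $c$ for which one exists in some dimension is $\chi_q(G)$.
\end{dfn}

Classical colorings are the case $d=1$, so $\chi_q(G)\le\chi(G)$. The gap can be exponential. We show that the eigenvalues of a weighted matrix never detect it.

\section{Spectral lower bounds for the chromatic number}

Let $A$ be the adjacency matrix and $D$ the degree matrix of a graph with at least one edge. Write $\theta_1$ for the largest eigenvalue of $D-A$, and $\delta_1$, $\delta_n$ for the extreme eigenvalues of $D+A$. Let $\mathcal E_p^+$ and $\mathcal E_p^-$ be the sums of $|\mu_i|^p$ over the positive and the negative eigenvalues of $A$. Wocjan and Elphick \cite{WE} proved that
\begin{equation}\label{eq:old}
\chi_q(G)\ge1+\max\left(\frac{\mu_1}{|\mu_n|},\ \frac{2m}{2m-n\delta_n},\ \frac{\mu_1}{\mu_1-\delta_1+\theta_1},\ \frac{\mathcal E_0^\pm}{\mathcal E_0^\mp},\ \frac{\mathcal E_2^\pm}{\mathcal E_2^\mp}\right).
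\end{equation}
For $\chi(G)$ these are the bounds of Hoffman, Lima \emph{et al.}, Kolotilina, Elphick and Wocjan, and Ando and Lin; see \cite{WE} for the sources.

This result has been strengthened several times. Wocjan, Elphick and Darbari \cite{WED} proved the strong Hoffman inequality $\mu_1+\mu_{n-c+2}+\cdots+\mu_n\le0$ for $c=\chi_q(G)$. They also proved a bound involving $\mu_2$, and deduced that the Kneser graph $KG(N,2)$ has $\chi_q=N-2$. The first three bounds in (\ref{eq:old}) and the last one hold for the vector chromatic number \cite{WEA,CSZ}. Coutinho and Higino \cite{CH} showed that the strong Hoffman bound, optimized over real weights, equals $\lceil\vartheta(\overline G)\rceil$, where $\vartheta$ is the Lov\'asz number. Elphick, Tang and Zhang \cite{ETZ} proved for all weights and all $p\ge0$, $p\ne1$, that
\begin{equation}\label{eq:ETZ}
\chi_q(G)\ge\xi_f(G)\ge1+\left(\mathcal E_p^\pm/\mathcal E_p^\mp\right)^{1/|p-1|},
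\end{equation}
where $\xi_f$ is the projective rank. The vector chromatic number, $\vartheta(\overline G)$ and $\xi_f(G)$ are all at most the fractional chromatic number $\chi_f(G)$.

Each of these results concerns particular inequalities. We treat all inequalities of the following kind at once.

\begin{dfn}\label{dfn:bound}
A \emph{weighted spectral bound} is a real function $f(M)$ of the multiset of eigenvalues and the multiset of diagonal entries of $M$, such that $f(M)\le\chi(G)$ for every graph $G$ and every real $G$-matrix $M$.
\end{dfn}

A bound that concerns only weighted adjacency matrices is included by putting $f(M)=1$ when the diagonal is nonzero. The Hoffman, strong Hoffman, inertia and Ando--Lin bounds are of this kind. So are (\ref{eq:ETZ}) and the interlacing bounds of Haemers \cite[Section 3.6]{BH}.

We will show that every weighted spectral bound is a lower bound for $\chi_q(G)$ (Theorem~\ref{thm:main}), and we will identify the largest one for weighted adjacency matrices (Theorem~\ref{thm:optimal}). The second and third bounds in (\ref{eq:old}) use more information than Definition~\ref{dfn:bound} allows, and are recovered in Corollary~\ref{cor:two}. As in \cite{WE}, a quantum coloring gives an identity for $M\otimes I_d$. The new step turns this identity into a classical coloring of an $n\times n$ matrix.

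\section{Pinching and twirling}

\begin{dfn}
If $Q_1,\ldots,Q_c$ are orthogonal projectors with sum $I$, the map $X\mapsto\sum_kQ_kXQ_k$ is a \emph{pinching}. If $U_1,\ldots,U_c$ are unitary, the map $X\mapsto\frac1c\sum_\ell U_\ell XU_\ell^\dagger$ is a \emph{$c$-twirling}.
\end{dfn}

Every pinching is a twirling \cite{bhatia}, \cite[Lemma 1]{WE}. Indeed, for $\omega=e^{2\pi i/c}$ and $U=\sum_k\omega^kQ_k$, summing the roots of unity gives
\begin{equation}\label{eq:twirl}
\frac1c\sum_{\ell=1}^cU^\ell XU^{-\ell}=\sum_{k=1}^cQ_kXQ_k.
\end{equation}
From now on $\equiv$ denotes congruence modulo $c$. Let $\cC$ be the pinching of $n\times n$ matrices that keeps the $(i,j)$ entry if $i\equiv j$ and replaces it by zero otherwise. It satisfies (\ref{eq:twirl}) with $U=\diag(\omega,\omega^2,\ldots,\omega^n)$. The next theorem says that, as far as eigenvalues are concerned, this one pinching can do whatever a $c$-twirling can do.

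\begin{thm}\label{thm:converse}
Let $M\in\C^{n\times n}$ be Hermitian, let $\Gamma=\diag(\gamma_1,\ldots,\gamma_n)$ with $\gamma_1\ge\cdots\ge\gamma_n$, and let $c\ge1$. The following are equivalent.
\begin{itemize}
\item[(a)] Some real symmetric $X$ with the same eigenvalues as $M$ satisfies $\cC(X)=\Gamma$.
\item[(b)] Some $c$-twirling maps $M$ to $\Gamma$.
\item[(c)] For some $d\ge1$, some $c$-twirling maps $M\otimes I_d$ to $\Gamma\otimes I_d$.
\end{itemize}
\end{thm}

Condition (b) is an instance of Horn's problem on sums of Hermitian matrices, solved by Klyachko and by Knutson and Tao (see \cite{fulton,KT}). The equivalence of (b) and (c) also follows from that solution, so the point of the theorem is the passage to (a). Diagonal blocks with prescribed eigenvalues were studied by Li and Poon \cite{LP}. The closest result we know is the work of Fomin, Fulton, Li and Poon \cite{FFLP}, who relate matrices with two blocks to Horn's problem by separating the odd-numbered eigenvalues from the even-numbered ones.

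Two of the methods below are borrowed. Lemma~\ref{lem:min} examines the Hessian of the squared norm of a moment map, as in Kirwan \cite{kirwan}. Lemma~\ref{lem:schubert} is a tangent space argument of the type used by Schofield \cite{schofield} and Belkale \cite{belkale}. The following count connects them. For $J\subseteq[n]$, let $\inv(J)$ be the number of pairs $(i,j)$ with $i\in J$, $j\notin J$ and $i<j$. Let $\inv_c(J)$ be the number of these pairs with $i\equiv j$.

\begin{lem}\label{lem:count}
For every $J\subseteq[n]$ we have $c\cdot\inv_c(J)\le\inv(J)$.
\end{lem}

\begin{proof}
For $k\in[c]$ let $s_k$ count the $j\in[n]\setminus J$ with $j\equiv k$, and let $s=\sum_ks_k$. Write each $j$ as $k_j+cq_j$ with $k_j\in[c]$. There are $k_j-1+cq_j$ indices below $j$, and $q_j$ of them are congruent to $j$. Removing the pairs with both members outside $J$ gives
\[
\inv(J)=\sum_{j\notin J}(k_j-1+cq_j)-\binom s2,\qquad
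\inv_c(J)=\sum_{j\notin J}q_j-\sum_k\binom{s_k}2.
\]
Therefore
\begin{align*}
\inv(J)-c\cdot\inv_c(J)&=\frac12\Big(c\sum_ks_k^2-s^2\Big)-\frac12\sum_k(c+1-2k)s_k\\
&=\frac12\sum_{k<l}(s_k-s_l)(s_k-s_l-1).
\end{align*}
A product of two consecutive integers is nonnegative.
\end{proof}

Let $W$ be an invariant subspace of a Hermitian matrix $X$. An \emph{adapted basis} is an orthonormal eigenbasis $u_1,\ldots,u_n$ of $X$, listed with nonincreasing eigenvalues, in which each vector lies in $W$ or in $W^\perp$. Its \emph{position set} is $S=\{i:u_i\in W\}$. Writing $\Pi_W$ for the orthogonal projector onto $W$, the eigenvalues of $X$ indexed by $S$ sum to $\tr(\Pi_WX)$.

\begin{lem}\label{lem:min}
Suppose that $\tr M=\tr\Gamma$ and that (a) fails. Then there are a real symmetric $X$ with the eigenvalues of $M$ and a nonempty set $J\subsetneq[n]$ such that:
\begin{itemize}
\item[(i)] $B=\cC(X)-\Gamma$ is diagonal, and $B_{ii}>0$ exactly when $i\in J$;
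\item[(ii)] $W=\operatorname{span}\{e_i:i\in J\}$ is invariant under $X$, and there is an adapted basis whose position set $S$ satisfies $\inv(S)\le\inv_c(J)$.
\end{itemize}
\end{lem}

\begin{proof}
Among the real symmetric matrices with the eigenvalues of $M$, choose $X$ to minimize the Frobenius norm of $B=\cC(X)-\Gamma$. Then $B\ne0$ and $\tr B=0$.

Let $K$ and $L$ be real and skew-symmetric, with $\cC(L)=L$. Conjugation by $e^{tL}$ commutes with $\cC$ and preserves the norm. Hence
\[
\phi(t)=\big\|\cC(e^{tK}Xe^{-tK})-e^{tL}\Gamma e^{-tL}\big\|^2
\]
has a minimum at $t=0$. Since $\tr(B\,\cC(Y))=\tr(BY)$ for every $Y$, the conditions $\phi'(0)=0$ and $\phi''(0)\ge0$ read
\begin{gather}
\tr(K[X,B])-\tr(L[\Gamma,B])=0,\label{eq:first}\\
\|R\|^2+\tr(B[K,[K,X]])-\tr(B[L,[L,\Gamma]])\ge0,\label{eq:second}
\end{gather}
where $R=\cC([K,X])-[L,\Gamma]$. Taking $(K,L)=([X,B],0)$ and $(K,L)=(0,[\Gamma,B])$ in (\ref{eq:first}) shows that $B$ commutes with $X$ and with $\Gamma$.

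So $B$ preserves each subspace $\operatorname{span}\{e_i:i\equiv k,\ \gamma_i=\gamma\}$. Conjugating $X$ by an orthogonal matrix that preserves these subspaces gives another minimizer, and conjugates $B$ in the same way. We may therefore assume that $B=\diag(b_1,\ldots,b_n)$, with $b_j\ge b_i$ whenever $j<i$, $j\equiv i$ and $\gamma_j=\gamma_i$. Put $J=\{i:b_i>0\}$. This proves (i), and $W$ is invariant under $X$ because $X$ commutes with $B$.

Choose a real orthonormal basis with $Xu_i=\mu_iu_i$ and $Bu_i=\beta_iu_i$, ordered so that $\beta_i\le\beta_j$ whenever $i<j$ and $\mu_i=\mu_j$. It is adapted, with position set $S=\{i:\beta_i>0\}$. In these two eigenbases (\ref{eq:second}) becomes
\begin{equation}\label{eq:hessian}
\|R\|^2\ge\sum_{i,j}(\beta_i-\beta_j)(\mu_i-\mu_j)(u_i^TKu_j)^2+\sum_{i,j}(b_i-b_j)(\gamma_j-\gamma_i)L_{ij}^2.
\end{equation}
Consider the real vector spaces
\begin{align*}
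\mathcal K&=\operatorname{span}\{u_iu_j^T-u_ju_i^T:\ i\in S,\ j\notin S,\ i<j\},\\
\mathcal L&=\operatorname{span}\{e_ie_j^T-e_je_i^T:\ i\in J,\ j\notin J,\ i>j,\ i\equiv j\}.
\end{align*}
For the pairs defining $\mathcal K$ we have $\beta_i>\beta_j$, so our ordering forces $\mu_i>\mu_j$. For the pairs defining $\mathcal L$ we have $b_i>b_j$, so our ordering forces $\gamma_j>\gamma_i$. The right side of (\ref{eq:hessian}) is thus positive for every nonzero $(K,L)\in\mathcal K\times\mathcal L$, and the linear map $(K,L)\mapsto R$ is injective on this space.

Such $K$ and $L$ map $W$ into $W^\perp$ and $W^\perp$ into $W$, and so does $R$. Also $R$ is symmetric and $\cC(R)=R$. Hence $R$ is determined by its entries $R_{ij}$ with $i\in J$, $j\notin J$ and $i\equiv j$. There are $\inv_c(J)+\dim\mathcal L$ of these. Since $\dim\mathcal K=\inv(S)$, (ii) follows.
\end{proof}

A \emph{$d$-flag} is a chain of subspaces $F_1\subset\cdots\subset F_n=\C^{nd}$ with $\dim F_i=id$. For $S\subseteq[n]$ the corresponding Schubert variety is
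\[
\Omega_S(F)=\big\{W'\subseteq\C^{nd}:\ \dim W'=d|S|,\ \ \dim(W'\cap F_i)\ge d\,|S\cap[i]|\text{ for all }i\big\}.
\]
Let $Y$ be Hermitian with eigenvalues $y_1\ge\cdots\ge y_n$, each repeated $d$ times. An \emph{eigenflag} of $Y$ is a $d$-flag in which $F_i$ is spanned by the first $id$ vectors of a correspondingly ordered orthonormal eigenbasis. We have $Y=y_nI+\sum_{i<n}(y_i-y_{i+1})\Pi_{F_i}$ and $\tr(\Pi_{W'}\Pi_{F_i})\ge\dim(W'\cap F_i)$. This gives the standard inequality of Hersch and Zwahlen (see \cite{fulton}):
\begin{equation}\label{eq:HZ}
\tr(\Pi_{W'}Y)\ge d\sum_{i\in S}y_i\qquad\text{for all }W'\in\Omega_S(F).
\end{equation}

\begin{lem}\label{lem:schubert}
Let $X_0,\ldots,X_c\in\C^{n\times n}$ be Hermitian, with a common invariant subspace $W$ of dimension $r$ and adapted bases with position sets $S_0,\ldots,S_c$. Suppose that $\Sigma=\sum_\ell X_\ell$ is positive definite on $W$ and negative semidefinite on $W^\perp$, and that
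\[
\sum_{\ell=0}^c\inv(S_\ell)\le r(n-r).
\]
Then for every $d\ge1$ and all $d$-flags $F^0,\ldots,F^c$, the varieties $\Omega_{S_\ell}(F^\ell)$ have a common point.
\end{lem}

\begin{proof}
Let $u^\ell_1,\ldots,u^\ell_n$ be the adapted basis of $X_\ell$, with eigenvalues $x^\ell_1\ge\cdots\ge x^\ell_n$. For a matrix $Z$ put $z^\ell_{ji}=(u^\ell_j)^\dagger Zu^\ell_i$. Let $\pi_\ell(Z)$ be the list of those $z^\ell_{ji}$ with $i\in S_\ell$, $j\notin S_\ell$ and $i<j$.

Suppose that $Z=\Pi_{W^\perp}Z\,\Pi_W$ and $\pi_\ell(Z)=0$ for all $\ell$. Then $z^\ell_{ji}\ne0$ implies $j<i$, so
\[
\tr(Z^\dagger\Sigma Z)-\tr(Z\Sigma Z^\dagger)=\sum_\ell\sum_{i,j}(x^\ell_j-x^\ell_i)|z^\ell_{ji}|^2\ge0.
\]
By the hypothesis on $\Sigma$, the left side is negative unless $Z=0$. Thus $(\pi_0,\ldots,\pi_c)$ is injective on a space of dimension $r(n-r)$. Its target has dimension $\sum_\ell\inv(S_\ell)\le r(n-r)$, so it is surjective.

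Let $\mathfrak p$ be the algebra of matrices that preserve $W$. Let $\mathfrak b_\ell$ be the algebra of matrices that preserve every $E^\ell_i=\operatorname{span}(u^\ell_1,\ldots,u^\ell_i)$. In the basis $u^\ell$ one sees that $\ker\pi_\ell=\mathfrak p+\mathfrak b_\ell$. So every $(c+1)$-tuple of $n\times n$ matrices has the form
\[
(Z+p_\ell+q_\ell)_{\ell=0}^c\qquad\text{with }p_\ell\in\mathfrak p,\ q_\ell\in\mathfrak b_\ell.
\]
Tensoring with $\C^{d\times d}$ gives the same statement for $nd\times nd$ matrices, where now $p_\ell$ preserves $\hat W=W\otimes\C^d$ and $q_\ell$ preserves the $d$-flag $\hat E^\ell=(E^\ell_i\otimes\C^d)_i$. In other words, the map
\[
\big(Z,(p_\ell),(q_\ell)\big)\longmapsto(e^Ze^{p_\ell}e^{q_\ell})_{\ell=0}^c\in GL_{nd}(\C)^{c+1}
\]
has surjective derivative at the origin. Its image therefore contains a nonempty Euclidean open set.

Let $\mathcal Z$ be the set of tuples $(g_\ell)\in GL_{nd}(\C)^{c+1}$ for which the varieties $\Omega_{S_\ell}(g_\ell\hat E^\ell)$ have a common point. It contains the image above, since $\hat W\in\Omega_{S_\ell}(\hat E^\ell)$ and hence $e^Z\hat W\in\Omega_{S_\ell}(e^Ze^{p_\ell}e^{q_\ell}\hat E^\ell)$. Moreover, $\mathcal Z$ is the projection of a Zariski closed subset of the product of $GL_{nd}(\C)^{c+1}$ with a Grassmannian. Grassmannians are projective, so $\mathcal Z$ is Zariski closed. A polynomial that vanishes on a nonempty Euclidean open set is zero, so $\mathcal Z=GL_{nd}(\C)^{c+1}$. Finally, every $d$-flag is of the form $g\hat E^\ell$.
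\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By (\ref{eq:twirl}), (a) implies (b), and (b) is the case $d=1$ of (c). Assume that (c) holds, with unitaries $U_1,\ldots,U_c$, and that (a) fails. Taking traces gives $\tr M=\tr\Gamma$. Let $X$, $B$, $J$, $W$ and $S$ be as in Lemma~\ref{lem:min}, and put $r=|J|$.

With $U=\diag(\omega,\ldots,\omega^n)$, define
\[
X_0=-c\,\Gamma,\qquad X_\ell=U^\ell XU^{-\ell}\quad(\ell\in[c]).
\]
These matrices preserve $W$. Their sum is $cB$, which is positive definite on $W$ and negative semidefinite on $W^\perp$. For $\ell\in[c]$, applying $U^\ell$ to the adapted basis of $X$ gives one for $X_\ell$, with $S_\ell=S$. For $X_0$ we use the basis $e_n,\ldots,e_1$, for which $\inv(S_0)=r(n-r)-\inv(J)$. By Lemmas~\ref{lem:min} and~\ref{lem:count},
\[
\sum_{\ell=0}^c\inv(S_\ell)\le r(n-r)-\inv(J)+c\cdot\inv_c(J)\le r(n-r).
\]
So Lemma~\ref{lem:schubert} applies.

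Now let $Y_0=-c\,\Gamma\otimes I_d$ and $Y_\ell=U_\ell(M\otimes I_d)U_\ell^\dagger$. These matrices sum to zero, and $Y_\ell$ has the eigenvalues of $X_\ell\otimes I_d$. Take an eigenflag $F^\ell$ of each $Y_\ell$, and a common point $W'$ of the varieties $\Omega_{S_\ell}(F^\ell)$. By (\ref{eq:HZ}),
\[
0=\sum_{\ell=0}^c\tr(\Pi_{W'}Y_\ell)\ge d\sum_{\ell=0}^c\tr(\Pi_WX_\ell)=dc\,\tr(\Pi_WB)>0,
\]
which is a contradiction.
\end{proof}

\section{Classical coloring from quantum coloring}

We can now prove the main result.

\begin{thm}\label{thm:main}
Suppose that $G$ has a quantum $c$-coloring, and let $M$ be any $G$-matrix. Then some real $T_{n,c}$-matrix has the same eigenvalues as $M$ and, up to order, the same diagonal entries. Consequently
\[
\chi_q(G)\ge f(M)
\]
for every weighted spectral bound $f$ and every $G$-matrix $M$.
\end{thm}

\begin{proof}
Number the vertices so that the diagonal part $\Gamma$ of $M$ is nonincreasing. Following \cite[Theorem 1]{WE}, consider the projectors $Q_k=\sum_ve_ve_v^\dagger\otimes P_{v,k}$, whose sum is the identity. The $(v,w)$ block of $\sum_kQ_k(M\otimes I_d)Q_k$ is $M_{vw}\sum_kP_{v,k}P_{w,k}$. By (\ref{eq:coloring}) this equals $M_{vv}I_d$ if $v=w$ and vanishes otherwise. So the unitary $U=\sum_k\omega^kQ_k$ satisfies
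\begin{equation}\label{eq:quantum}
\frac1c\sum_{\ell=1}^cU^\ell(M\otimes I_d)U^{-\ell}=\Gamma\otimes I_d.
\end{equation}
Theorem~\ref{thm:converse} gives a real symmetric $X$ with the eigenvalues of $M$ and $\cC(X)=\Gamma$. This equation says that $X$ is a $T_{n,c}$-matrix with diagonal $\Gamma$. Taking $c=\chi_q(G)$, we obtain $f(M)=f(X)\le\chi(T_{n,c})\le c$.
\end{proof}

Finite dimensionality of the coloring is not essential. The commuting quantum chromatic number $\chi_{qc}(G)\le\chi_q(G)$ is the least $c$ for which (\ref{eq:coloring}) can be solved by projections in a unital $C^*$-algebra with a tracial state \cite{PSSTW}.

\begin{cor}\label{cor:qc}
The first conclusion of Theorem~\ref{thm:main} holds whenever $\chi_{qc}(G)\le c$. Hence $\chi_{qc}(G)\ge f(M)$ for every weighted spectral bound $f$ and every $G$-matrix $M$.
\end{cor}

\begin{proof}
For a self-adjoint element $x$ of a $\mathrm{II}_1$ factor, let $\lambda(x)\in\R^n$ list the averages of its nonincreasing eigenvalue function over the intervals $[(i-1)/n,i/n]$. We use a theorem of Bercovici, Collins, Dykema, Li and Timotin \cite[Theorem 0.2]{BCDLT}: for self-adjoint $x$ and $y$ there are Hermitian $n\times n$ matrices $X$ and $Y$ such that $X$, $Y$ and $X+Y$ have eigenvalues $\lambda(x)$, $\lambda(y)$ and $\lambda(x+y)$.

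The GNS representation of an extreme tracial state generates a finite factor. After tensoring with a $\mathrm{II}_1$ factor, we may assume that the $P_{v,k}$ lie in a $\mathrm{II}_1$ factor $\mathcal N$. The computation leading to (\ref{eq:quantum}) gives unitary conjugates $x_1,\ldots,x_c$ of $M\otimes1$ in the $\mathrm{II}_1$ factor $\C^{n\times n}\otimes\mathcal N$, with sum $c\,\Gamma\otimes1$. Each $\lambda(x_\ell)$ is the list of eigenvalues of $M$.

For $\ell=2,\ldots,c$ in turn, apply the quoted theorem to $x=x_1+\cdots+x_{\ell-1}$ and $y=x_\ell$. Conjugate the resulting pair so that $X$ equals the sum of the matrices already constructed. This produces $c$ unitary conjugates of $M$ whose sum has the eigenvalues of $c\,\Gamma$. So condition (b) of Theorem~\ref{thm:converse} holds, and with it condition (a).
\end{proof}

\section{Lower bounds on the quantum chromatic number}

Call $S\subseteq[n]$ \emph{$c$-admissible} if the varieties $\Omega_S(F^1),\ldots,\Omega_S(F^c)$ have a common point for all $1$-flags $F^1,\ldots,F^c$ in $\C^n$. Equivalently, the $c$th power of the Schubert class of $S$ is nonzero, which can be tested by the Littlewood--Richardson rule \cite{fulton}. For a weighted adjacency matrix $A$ with eigenvalues $\mu_1\ge\cdots\ge\mu_n$, define the \emph{Horn bound}
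\[
h(A)=\min\Big\{c\ge1:\ \sum_{i\in S}\mu_i\le0\text{ for every $c$-admissible }S\Big\}.
\]

\begin{thm}\label{thm:optimal}
Let $A$ be a weighted adjacency matrix of $G$. Then
\[
\chi(G)\ge\chi_q(G)\ge\chi_{qc}(G)\ge h(A).
\]
Moreover, $T_{n,h(A)}$ has a real weighted adjacency matrix with the same eigenvalues as $A$. Hence $h$ is optimal: $f(A)\le h(A)$ for every weighted spectral bound $f$.
\end{thm}

\begin{proof}
We claim that the conditions of Theorem~\ref{thm:converse} hold for $M=A$ and $\Gamma=0$ if and only if $\sum_{i\in S}\mu_i\le0$ for every $c$-admissible $S$.

If (b) holds, then $c$ unitary conjugates of $A$ sum to zero. Applying (\ref{eq:HZ}) to their eigenflags gives $0\ge c\sum_{i\in S}\mu_i$ for every $c$-admissible $S$. If (a) fails, take $X$, $B$, $W$ and $S$ from Lemma~\ref{lem:min}. As in the proof of Theorem~\ref{thm:converse}, Lemma~\ref{lem:schubert} applies with $S_1=\cdots=S_c=S$, and its case $d=1$ shows that $S$ is $c$-admissible. Since $\Pi_W$ is diagonal,
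\[
\sum_{i\in S}\mu_i=\tr(\Pi_WX)=\tr(\Pi_WB)>0.
\]
This proves the claim.

By Corollary~\ref{cor:qc}, (a) holds for $c=\chi_{qc}(G)$, so $h(A)$ exists and is at most $\chi_{qc}(G)$. By the claim, (a) holds for $c=h(A)$. The resulting matrix $X$ gives $f(A)=f(X)\le\chi(T_{n,c})\le h(A)$.
\end{proof}

\begin{rem}
The admissible sets need not be listed. We have $h(A)\le c$ exactly when $c$ unitary conjugates of $A$ can sum to zero. Take the eigenvalues of the partial sums as unknowns, and describe each addition by a honeycomb \cite{KT}. The question then becomes the feasibility of $O(cn^2)$ linear constraints whose data are the $\mu_i$.
\end{rem}

Theorem~\ref{thm:converse} also applies to bounds that compare two matrices.

\begin{cor}\label{cor:two}
Let $A$ be a weighted adjacency matrix of $G$, let $\Delta$ be real and diagonal, and let $c\ge\max(2,\chi_q(G))$. Then there are unitaries $U_1,\ldots,U_{c-1}\in\C^{n\times n}$ with
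\[
(c-1)\Delta+A=\sum_{\ell=1}^{c-1}U_\ell(\Delta-A)U_\ell^\dagger.
\]
\end{cor}

\begin{proof}
Apply (\ref{eq:quantum}) to $M=\Delta-A$, multiply by $c$, and move the term $\ell=c$ to the right side. This shows that a $(c-1)$-twirling maps $(\Delta-A)\otimes I_d$ to $(\Delta+A/(c-1))\otimes I_d$. Diagonalize $\Delta+A/(c-1)$ and use the implication from (c) to (b).
\end{proof}

Take $\Delta=D$ and write $(c-1)D+A=(c-1)(D+A)-(c-2)A$. Comparing largest eigenvalues gives $(c-1)\delta_1-(c-2)\mu_1\le(c-1)\theta_1$, which is Kolotilina's bound. Replacing $A$ by $-A$ and evaluating at the all-ones vector gives $(c-2)2m\ge(c-1)n\delta_n$, which is the bound of Lima \emph{et al}. Thus all of (\ref{eq:old}) is recovered.

\section{Implications for the quantum chromatic number}

We first extract a simple consequence of the Horn bound. For $\chi$ it is a form of an inequality of Haemers \cite[Section 3.6]{BH}, and the bound involving $\mu_2$ in \cite{WED} corresponds to $t=1$.

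\begin{cor}\label{cor:weyl}
Let $a,b>0$ and $t\ge1$. Suppose that a weighted adjacency matrix $A$ has at most $t$ eigenvalues greater than $b$, and $t'$ eigenvalues less than or equal to $-a$. Then $h(A)\ge1+\min(t'/t,\,a/b)$.
\end{cor}

\begin{proof}
Let $c=h(A)$, so that $A_1+\cdots+A_c=0$ for some unitary conjugates $A_\ell$ of $A$. Suppose that $(c-1)t<t'$. Then the span of the lowest $t'$ eigenvectors of $A_1$ contains a unit vector $x$ orthogonal to the highest $t$ eigenvectors of each of $A_2,\ldots,A_c$. Hence $0=\sum_\ell x^\dagger A_\ell x\le-a+(c-1)b$.
\end{proof}

For $N>2k$, the Kneser graph $KG(N,k)$ has $\chi_f=N/k$ and $\chi=N-2k+2$. Its adjacency matrix $A$ has eigenvalues $(-1)^j\binom{N-k-j}{k-j}$ with multiplicities $\binom Nj-\binom N{j-1}$, for $0\le j\le k$ \cite{GR}. Fix $1\le j<k$. Corollary~\ref{cor:weyl} applies to $(-1)^{j+1}A$ with
\[
a=\binom{N-k-j}{k-j},\quad b=\binom{N-k-j-1}{k-j-1},\quad t=\binom{N-1}{j-1},\quad t'=\binom{N-1}{j},
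\]
where $t$ and $t'$ arise as alternating sums of binomial coefficients. Therefore
\begin{equation}\label{eq:kneser}
\chi_q(KG(N,k))\ge\max_{1\le j<k}\ \min\left(\frac Nj,\ \frac{N-2j}{k-j}\right).
\end{equation}
This determines $\chi_q$ for the graphs in Table~\ref{tab}. On these graphs the bounds (\ref{eq:old}) and (\ref{eq:ETZ}), the strong Hoffman bound and the Lov\'asz number give at most $\lceil\chi_f\rceil=3$, whatever weights are used. The table also shows that $\chi_q$ cannot be replaced in Theorem~\ref{thm:main} by $\lceil\chi_f\rceil$, and hence not by $\lceil\xi_f\rceil$ or $\lceil\vartheta(\overline G)\rceil$.

\begin{table}[ht]
\caption{Lower bounds for three Kneser graphs, rounded up}\label{tab}
\centering
\begin{tabular}{c c c c c c}
\hline\hline
Graph & $n$ & $\lceil\chi_f\rceil$ & $j=1$ (as in \cite{WED}) & Bound (\ref{eq:kneser}) & $\chi_q=\chi$\\
\hline
$KG(8,3)$ & 56 & 3 & 3 & 4 & 4\\
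$KG(9,3)$ & 84 & 3 & 4 & 5 & 5\\
$KG(10,4)$ & 210 & 3 & 3 & 4 & 4\\
\hline
\end{tabular}
\end{table}

Other admissible sets give inequalities of a different shape. Three subspaces of $\C^n$ of dimension greater than $n/3$ are not independent, so some plane meets all three nontrivially. Thus $\{\lfloor n/3\rfloor+1,\,n\}$ is $3$-admissible for $n\ge3$, and
\[
\chi_q(G)\le3\quad\Longrightarrow\quad\mu_{\lfloor n/3\rfloor+1}\le|\mu_n|.
\]
For example, a weighted adjacency matrix with eigenvalues $3$ (four times) and $-2$ (six times) forces $\chi_q\ge4$. For this spectrum (\ref{eq:ETZ}) gives $5/2$ for every $p$, and the strong Hoffman bound gives $3$.

Finally, Theorem~\ref{thm:main} becomes false if Definition~\ref{dfn:bound} is required to hold only for unweighted adjacency matrices. Let $g(G)$ be the least chromatic number of a graph cospectral with $G$. This is a lower bound for $\chi(G)$ that depends only on the eigenvalues. Let $G$ be the orthogonality graph on $\{\pm1\}^{12}$, for which $\chi_q(G)\le12$ \cite{avis}. Its eigenvalues are the coefficients of $z^6$ in $(1-z)^j(1+z)^{12-j}$ for $0\le j\le12$, namely $924$, $28$, $0$, $-20$ and $-84$.

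We use the divisibility argument of Godsil and Newman \cite{GN}. Every graph cospectral with $G$ is $924$-regular. By the ratio bound its independent sets have at most $\lfloor4096\cdot84/1008\rfloor=341$ vertices. Since $12\cdot341<4096$, we get $g(G)\ge13>\chi_q(G)$.

\section{Conclusion}

Classically $c$-colorable graphs and quantum $c$-colorable graphs carry exactly the same weighted spectra, even when the diagonal is prescribed. A weighted spectral bound for $\chi$ therefore needs no separate proof for $\chi_q$ or $\chi_{qc}$, and for weighted adjacency matrices none can exceed the Horn bound. Apart from Corollary~\ref{cor:two}, our results do not address bounds that combine the spectra of several matrices. We also do not know whether $h(A)$ is a lower bound for the orthogonal rank.

\end{document}
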